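# Nielsen realization for involutions of simply connected 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which mapping classes of order two of a closed simply connected 4-manifold are represented by locally linear involutions. Three explicit conditions are necessary. We prove that they are sufficient whenever the fixed lattice is indefinite, and more generally outside one family of definite cases. For rational surfaces, definite manifolds and the K3 surface we settle that family too. The main tool is an existence theorem for involutions with prescribed equivariant intersection form and prescribed fixed surfaces.

## 1. Introduction

Let $X$ be a closed, oriented, simply connected topological 4-manifold, with intersection lattice $L=H_2(X;\mathbb Z)$. By Freedman and Quinn [FQ, Q], $\pi_0\mathrm{Homeo}^+(X)\cong O(L)$. Throughout, involutions of $X$ are orientation-preserving and locally linear, and $g\in O(L)$ has order two. We call $g$ *realizable* if an involution induces it. The Nielsen realization problem asks which $g$ are realizable.

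**Previous results.** Lee [L] proved that every $g$ is realized, even smoothly, when $X$ underlies a del Pezzo surface. Farb and Looijenga [FL] solved the smooth problem for K3. Further smooth obstructions appear in [AB, BK, K, KMT].

For general $X$, the main existence result is that of Edmonds and Ewing [EE]. It treats actions with isolated fixed points only. Edmonds [E2, §5.2] asks which isometries are induced by actions of prime order, and poses the problem of extending [EE] to fixed sets containing surfaces.

Kwasik and Vogel [KV] showed that an involution forces the Kirby–Siebenmann invariant $\mathrm{ks}(X)$ to vanish. Ruberman [Ru] showed that a homologically trivial involution of a spin $X$ forces signature zero. Conway and Galvin [CG] recently realized $g=-1$ on nonstandard definite forms.

**New results.** Let $L_\pm=\ker(g\mp1)$ have ranks $n_\pm$ and signatures $\sigma_\pm$, and put $e=\sigma_+-\sigma_-$. As a module over $\Lambda=\mathbb Z[g]/(g^2-1)$, the lattice $L$ is a sum of $t$ trivial modules, $c$ sign modules and $r$ copies of $\Lambda$. So $n_+=t+r$ and $n_-=c+r$. A *Wu vector* is a $v\in L_+$ with
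$$v\cdot x\equiv x\cdot gx \pmod 2\quad\text{for all }x\in L .$$

Call $g$ *exceptional* if $L_-$ is even, $L_+$ is definite, and either $L_+$ is even with $t>0$, or $L_+$ is odd with $n_+>n_-+2$.

**Theorem A.** *If $g$ is realizable, then:*

1. $\mathrm{ks}(X)=0$;
2. *if $L_-$ is even, there is a Wu vector $v$ with $v^2=e$;*
3. *if $x\cdot gx$ is even for all $x\in L$, then $|\sigma_++3\sigma_-|\le 4n_-$.*

*Conversely, if $g$ is not exceptional and (1)–(3) hold, then $g$ is realizable. If $L_+$ is indefinite of rank at least 3, then (2) follows from (1).*

**Theorem B.** *Suppose that $\min(b_+,b_-)\le1$, or that $X$ is spin and $\min(b_+,b_-)\le3$. Then realizability of an exceptional $g$ is decided by the explicit finite test of Theorem 7.1.*

Together these solve the problem for every rational surface, every definite manifold, and K3. Both rest on Theorem 4.1, an analogue for involutions of the Edmonds–Ewing theorem with fixed surfaces.

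Write $U$ for the hyperbolic plane, and $M(a)$ for a lattice $M$ with its form multiplied by $a$.

**Corollary C.**

(a) *If $\mathrm{ks}(X)=0$, a product of reflections in pairwise orthogonal classes of squares $\pm1,\pm2$ is realizable whenever one of the squares is $\pm1$.*

(b) *If $X$ is smooth and spin with nonzero signature, every Dehn twist about a $(\pm2)$-sphere is topologically isotopic to a locally linear involution.*

(c) *If $X$ is K3 and $L_+$ contains a vector of positive square, then $g$ is realizable if and only if $L_-$ is not $U$, $U(2)$ or $D_4(-1)$.*

(d) *Let $X=\mathbb{CP}^2\#n\overline{\mathbb{CP}}{}^2$. If $L_+=\langle1\rangle$ and $L_-$ is even, as for the Bertini involution, then $g$ is realizable if and only if $n+1$ is a square. For every $n\ge10$, some $g$ is not realizable.*

By [FL, K], the twists in (b) are not homotopic to any diffeomorphism of finite order.

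For exceptional $g$ outside the range of Theorem 7.1, our necessary and sufficient conditions differ, and we do not claim a complete answer.

We construct an involution on a stabilization of $X$ and then cancel the extra summands by arithmetic and surgery. This strategy comes from the work of Lee–Wilczyński [LW] and Hambleton–Kreck [HK] on embedding one surface. Here there are several surfaces, and the pair $(L,g)$ must be obtained exactly, even when $L_\pm$ are definite. The proof of (3) follows the covering arguments of Rokhlin [Ro] and Ruberman [Ru].

## 2. Preliminaries

### Lattices

Orthogonal projection maps $L$ onto the dual lattices $L_\pm^*$. The group $L/(L_+\oplus L_-)$ is the graph of an isomorphism $L_+^*/L_+\cong L_-^*/L_-\cong(\mathbb Z/2)^r$. In particular $(1+g)L=2L_+^*$.

The space $T=L_+/2L_+^*\cong\mathbb F_2^t$ carries the nondegenerate form $x\cdot y \bmod 2$. This form is alternating exactly when $L_+$ is even, and then $t$ is even. Likewise $c$ is even if $L_-$ is even.

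The function $x\cdot gx\bmod2$ is linear. So Wu vectors exist exactly when $L_-$ is even, and they form a coset of $2L_+$. They are characteristic for the unimodular form $x\cdot gy$, which has signature $e$. By van der Blij's lemma they satisfy $v^2\equiv e \pmod 8$.

For a unimodular lattice $P$, let $\Lambda\otimes P$ be $P\oplus P$ with the summands interchanged by $g$. Both eigenlattices are $P(2)$, and $0$ is a Wu vector.

**Lemma 2.1.** *Let $(L,g)$ and $(L',g')$ be unimodular lattices with involution. Suppose $L_-$ and $L'_-$ are even and indefinite, of the same rank and signature. Then an isometry $L_+\to L'_+$ that takes a Wu vector to a Wu vector extends to an equivariant isometry $L\to L'$.*

*Proof.* For $x=x_++x_-\in L$ we have $x_-^2=x_+^2-x\cdot gx\equiv x_+^2-v\cdot x_+ \pmod{2\mathbb Z}$. So the given isometry induces an isomorphism of the discriminant quadratic forms of $L_-$ and $L'_-$.

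By Nikulin [N, Theorems 3.6.2 and 3.6.3], an indefinite even 2-elementary lattice is determined by its rank, signature and discriminant form, and every automorphism of that form lifts to an isometry. Hence our isomorphism is induced by an isometry $L_-\to L'_-$. The two isometries glue. ∎

### Involutions

Let an involution $\tau$ induce $g$. Its fixed set consists of $n_0$ isolated points and locally flat surfaces $F_1,\dots,F_k$. These have equivariant tubular neighborhoods, by [FQ, §9.3] applied in the quotient. Let $\widehat W$ be the exterior of the fixed set and $W=\widehat W/\tau$. We use the following standard facts.

**(F1)** If the fixed set is nonempty, then $n_0+2k=t+2$ and $\sum b_1(F_i;\mathbb F_2)=c$ [E1, Proposition 2.4]. If it is empty, then $t=0$: the Lefschetz formula gives $c=t+2$, and the Tate spectral sequence gives $c\le2$.

**(F2)** We have $x\cdot gx\equiv\sum x\cdot[F_i]\pmod2$ [B, Chapter VII]. If the $F_i$ are oriented, then $\sum[F_i]^2=e$, by the $G$-signature theorem [W, §14B].

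**(F3)** Suppose $n_0=0$, $k\ge1$, and the $F_i$ are oriented. Then $Y=X/\tau$ is a simply connected manifold with branch surfaces $B_i$. The transfer embeds $H_2(Y)(2)$ in $L_+$ with finite index and sends $[B_i]$ to $2[F_i]$. Also $\chi(W)=\chi(X)-\chi(Y)=n_-$.

**(F4)** In that situation, let $\theta$ be a finite-order character of $H_1(W)$. Suppose it sends the meridian $\mu_i$ of $B_i$ to $\exp(2\pi\sqrt{-1}\,\theta_i)$, with $0\le\theta_i<1$, and that $B_i$ is a sphere whenever $\theta_i=0$. Then the intersection form on $H_2(W;\mathbb C_\theta)$ has signature
$$\sigma(Y)-\sum_{\theta_i\ne0}2\theta_i(1-\theta_i)[B_i]^2-\sum_{\theta_i=0}\operatorname{sgn}[B_i]^2 .$$
This is the signature formula for cyclic branched covers [Ro, G], with Novikov additivity. It holds for topological manifolds because, by bordism, the difference between twisted and ordinary signature depends only on the boundary.

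**(F5)** If $\theta$ is a nontrivial character of $p$-power order on a connected compact manifold $Z$, then
$$\dim H_1(Z;\mathbb C_\theta)\le\dim H_1(Z;\mathbb F_p)-1.$$
This follows from universal coefficients over the discrete valuation ring $\mathbb Z[\zeta]_{(1-\zeta)}$, where $\zeta$ generates the image of $\theta$. Over this ring the twisted $H_0$ is a nonzero torsion module.

### Systems

Suppose $L_-$ is even. A *system* $(Q;v_1,\dots,v_k)$ consists of:

* pairwise orthogonal $v_i\in L_+$ whose sum $v$ is a Wu vector with $v^2=e$;
* a finite-index sublattice $Q\subset L_+$ on which $x\circ y=\frac12x\cdot y$ is integral and unimodular, such that $v_1,\dots,v_{k-1}$ is an $\mathbb F_2$-basis of $L_+/Q$.

The unimodularity condition says that $Q$ is the preimage of a Lagrangian subspace of $T$. Thus $t=2k-2$. Any such $Q$ contains all Wu vectors, because they pair evenly with $Q$.

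Define
$$\Theta=\Big\{\theta\in(\mathbb R/\mathbb Z)^k:\ \sum 2\theta_iv_i\in Q\Big\}.$$
Its only element of order two is $(\frac12,\dots,\frac12)$. Consequently every coordinate of an element of order $2^j$ has order exactly $2^j$.

For $\theta\in\Theta$, with $0\le\theta_i<1$, put
$$\sigma(\theta)=\sigma_+-\sum_{\theta_i\neq0}4\theta_i(1-\theta_i)v_i^2-\sum_{\theta_i=0}\operatorname{sgn}v_i^2,\qquad n(\theta)=n_-+\#\{i:\theta_i=0\}.$$

An element of order 4 has all $\theta_i=\pm\frac14$. It exists exactly when $v\in2L_+$, since $L_+=Q+\sum\mathbb Zv_i$. This in turn says that $x\cdot gx$ is always even. For such an element,
$$\sigma(\theta)=\tfrac14(\sigma_++3\sigma_-),\qquad n(\theta)=n_-. \tag{2.1}$$

If a simply connected $Y$ has lattice $(Q,\circ)$ and disjoint surfaces $B_i$ represent the classes $2v_i$, then
$$H_1\big(Y\smallsetminus\textstyle\bigcup B_i\big)=\operatorname{coker}\big(Q\to\mathbb Z^k,\ x\mapsto(x\circ2v_i)_i\big).$$
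The character group of this cokernel is $\Theta$.

## 3. Necessary conditions

**Proposition 3.1.** *Let an involution $\tau$ induce $g$, and suppose $L_-$ is even.*

(a) *The fixed surfaces are orientable. Their classes $v_i$ sum to a Wu vector of square $e$.*

(b) *If the fixed set is disconnected, every $v_i$ is nonzero.*

(c) *Suppose $L_+$ is even and $k\ge1$. Then $n_0=0$. With $Q$ the image of the transfer, $(Q;v_1,\dots,v_k)$ is a system. Moreover $|\sigma(\theta)|\le n_-$ for every nonzero $\theta\in\Theta$ of 2-power order.*

*Proof.* (a) Suppose $F_i$ contains an orientation-reversing loop. Span it by a singular disc $D$ that leaves $F_i$ normally and is otherwise transverse to the fixed set. Then $C=D-\tau D$ is a cycle with class in $L_-$.

Away from the loop, its intersections with the fixed surfaces come in pairs. Near the loop, $C$ is a trivial line subbundle of the normal bundle of $F_i$. The complementary line bundle is nonorientable, so pushing $C$ into it produces an odd number of intersections. By (F2), $C^2=-C\cdot gC$ is odd, a contradiction. The second assertion now follows from (F2).

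(b) Join $F_i$ to another fixed component by an arc $\alpha$ whose interior misses the fixed set. Span $\alpha\cup\tau\alpha$ by a generic singular disc $D$ that is a normal half-disc near each endpoint lying on a surface. Then $C=D+\tau D$ is a cycle with class in $L_+$. The number $C\cdot v_j$ is odd exactly when $F_j$ contains an endpoint of $\alpha$. In particular $v_i\neq0$.

(c) An arc from a surface to an isolated point would give $C^2\equiv C\cdot\sum v_j\equiv1\pmod 2$. So $n_0=0$ and $t=2k-2$. By (F3), $(Q,\circ)$ is unimodular, so $[L_+:Q]=2^{k-1}$.

Arcs from $F_i$ to $F_k$ give classes $C_i$ with $C_i\cdot v_j\equiv\delta_{ij}$ for $i,j<k$. Each $C_i$ is the transfer of the image of its disc, so $C_i\in Q$. As $Q$ pairs evenly with itself, $v_1,\dots,v_{k-1}$ is a basis of $L_+/Q$. Thus we have a system.

Since $\Theta$ has just one element of order two, $H_1(W;\mathbb F_2)=\mathbb F_2$. Let $\theta\ne0$ have 2-power order. Then $H_1(W;\mathbb C_\theta)=0$ by (F5). The boundary is $\mathbb C_\theta$-acyclic because all $\theta_i\ne0$. By duality, only $H_2(W;\mathbb C_\theta)$ can be nonzero. It has dimension $\chi(W)=n_-$ and, by (F4), signature $\sigma(\theta)$. ∎

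This proves the necessity in Theorem A. Condition (1) is the theorem of [KV], and (2) is part (a). In (3) both $L_\pm$ are even. If there is a fixed surface, use (c) and (2.1). Otherwise $e=0$, and the inequality is trivial.

## 4. Involutions with prescribed fixed surfaces

**Theorem 4.1.** *Let $L$ be a unimodular lattice and $g$ an isometry of order two with $L_-$ even. Let $(Q;v_1,\dots,v_k)$ be a system with the $v_i$ linearly independent. Suppose that $v_1,\dots,v_{k-1}$ have nonzero squares and are independent modulo every odd prime. Suppose also that*
$$|\sigma(\theta)|\le n(\theta)\quad\text{for all }\theta\in\Theta\text{ of order greater than }2. \tag{4.1}$$
*Then $(L,g)$ is the equivariant lattice of an involution of a closed simply connected 4-manifold. The fixed set consists of spheres representing $v_1,\dots,v_{k-1}$ and a surface of genus $c/2$ representing $v_k$. The group $\pi_1W$ is cyclic of order $|\Theta|$.*

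For any involution, let $\lambda$ be the $\mathbb Z[\pi_1W]$-valued intersection form on $\pi_2W$. Let $h:\pi_2W=\pi_2\widehat W\to H_2(X)$ be the Hurewicz map followed by inclusion.

**Lemma 4.2.** *Consider an involution of $X$ with nonempty fixed set and $\pi_1W$ finite cyclic. Suppose $w_1,\dots,w_\ell\in\pi_2W$ satisfy $\lambda(w_i,w_j)=\pm\delta_{ij}$. Then the orthogonal complement of all $h(w_j)$ and $gh(w_j)$ is the equivariant lattice of an involution of a closed simply connected 4-manifold. The fixed set, the classes of the oriented fixed surfaces, and $\pi_1W$ are unchanged.*

*Proof.* We use [KPRT, Theorems 1.2 and 1.6] in the following form. Let an immersed sphere in a 4-manifold with finite fundamental group have vanishing self-intersection invariant $\mu$ and an algebraically dual sphere. Pair its double points by framed Whitney discs with disjointly embedded boundaries. Call the number of intersections of their interiors with the sphere the *Whitney count*. If this count is even, the sphere is homotopic to a locally flat embedding with a geometrically dual sphere.

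Since $\lambda(w_1,w_1)=\pm1$ and $W$ is oriented, $w_1$ has an immersed representative with $\mu=0$. Choose Whitney discs for it. Let $Z$ be $\mathbb{CP}^2$ if the count is even, and Freedman's manifold $*\mathbb{CP}^2$ if it is odd. Orient $Z$ so that a generator $y\in H_2(Z)$ has $y^2=-\lambda(w_1,w_1)$.

The generator of $*\mathbb{CP}^2$ is not represented by an embedded sphere, so its Whitney count is odd. In both cases, therefore, tubing gives a representative of $w_1+y$ in $W\#Z$ with even count. This class has square zero and algebraic dual $\pm w_1$. Embed it with a geometric dual, and perform surgery on it.

Because of the dual sphere, the fundamental group and the maps to it from the boundary are unchanged. Take the double cover and glue back the neighborhood of the fixed set. The resulting closed manifold is simply connected.

It is obtained from $X\#Z\#Z$ by surgery on two spheres, representing $z=h(w_1)+y$ and $gz$. Its lattice is $\langle z,gz\rangle^\perp/\langle z,gz\rangle$, which is the orthogonal complement of $\Lambda h(w_1)$ in $H_2(X)$. The classes of the oriented fixed surfaces lie in that complement and are unchanged.

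The other $w_j$ are $\lambda$-orthogonal to the embedded sphere, so they can be represented in its complement. They survive the surgery with the same intersection numbers and the same images under $h$. Now induct. ∎

*Proof of Theorem 4.1.*

**Step 1: the branch surfaces.** By Freedman, there is a closed simply connected $Y$ with lattice $(Q,\circ)$. Put $b_i=2v_i\in Q$. The classes $b_1,\dots,b_{k-1}$ are independent in $Q/2Q$ by the definition of a system, and modulo odd primes by hypothesis. So they span a primitive sublattice.

We represent the $b_j$ by disjoint spheres, allowing connected sums with $\pm\mathbb{CP}^2$. Suppose $B_1,\dots,B_{j-1}$ have been constructed with simply connected complement. Since $b_j$ is orthogonal to them, it is represented by a generically immersed sphere in that complement.

The fundamental group of the new complement is generated by finitely many conjugates of a meridian of this sphere. Finger moves make them commute. Remove each double point by blowing up with $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$, chosen so that the two sheets meet the exceptional sphere with opposite signs. This preserves the class $b_j$ and replaces the fundamental group by a quotient. That group is now abelian, so it equals $H_1$, which vanishes for $j<k$.

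Finally add $c/2$ unknotted handles to $B_k$, and take one more sum with $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. We obtain a manifold $Y'$ with lattice $Q\oplus P$. Here $P$ is indefinite, with a basis $f_1,\dots,f_\ell$ whose Gram matrix $J$ is diagonal with entries $\pm1$.

The exterior $W'$ of the $B_i$ has cyclic fundamental group $A$, generated by $\gamma=\mu_k$. Its character group is $\Theta$, which is finite because the $v_i$ are independent.

**Step 2: the double cover.** Let $X'$ be the double cover of $Y'$ branched along all the $B_i$. It is simply connected, since a meridian generates $A$. Let $L'$ be its lattice.

By (F3), $L'_+$ contains $(Q+\sum\mathbb Zv_i)\oplus P(2)=L_+\oplus P(2)$ with finite index, and $[F_i]=v_i$. By (F1), $L'$ has the same $t$ and $c$ as $L$. So both lattices have determinant $\pm2^{r+\ell}$, and they are equal.

By (F2), $v$ is a Wu vector for $L'$, and $L'$ has the same $e$ as $L$. Thus $L'_-$ is even, with the rank and signature of the indefinite lattice $L_-\oplus P(2)$. Lemma 2.1 gives
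$$L'\cong L\oplus(\Lambda\otimes P),\qquad [F_i]=v_i.$$

Put $\Pi=\pi_2W'$, a finitely generated free abelian group, and $\delta=\gamma-\gamma^{-1}$. Then $\mathbb Z[A]/(\delta)=\Lambda$, and
$$\lambda(x,y)\equiv h(x)\cdot h(y)+\big(h(x)\cdot gh(y)\big)g\pmod\delta .$$
Cyclic groups have $H_2=0$, so the image of $h$ is the full orthogonal complement of the $v_i$. Choose $y_j\in\Pi$ with $h(y_j)=1\otimes f_j$. Their Gram matrix is congruent to $J$ modulo $\delta$.

Call an $\ell$-tuple with Gram matrix exactly $J$ a *frame*. By Lemma 4.2, it suffices to find a frame $(w_j)$ in $\Pi$ with $h(w_j)=h(y_j)$.

**Step 3: ranks.** Let $\psi:A\to K^\times$ be a nontrivial character into a field. Let $z$ be the number of $i$ with $\psi(\mu_i)=1$. All such $i$ are less than $k$.

As $H_*(A;K_\psi)=0$, the twisted groups $H_0$ and $H_1$ of $W'$ vanish, and $\Pi\otimes_{\mathbb Z[A]}K_\psi\to H_2(W';K_\psi)$ is onto. The boundary consists of $z$ lens spaces with trivial coefficients, together with acyclic components. Duality gives $\dim H_3=z$. Hence
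$$\dim H_2(W';K_\psi)=\chi(W')+z=n_-+\ell+z .$$
The radical of the intersection pairing is the image of $H_2(\partial W';K_\psi)$. It has dimension at most $z$, and it vanishes if $K=\mathbb C$. In particular, the pairing has rank at least $\ell$ over every field.

**Step 4: a rational frame.** Write $\Pi\otimes\mathbb Q=\bigoplus V_d$, where $d$ runs over the divisors of $|A|$ and $V_d$ is a vector space over $\mathbb Q(\zeta_d)$. The map $h$ factors through $V_1\oplus V_2$.

Let $d>2$. By Step 3 and (F4), $V_d$ is a nondegenerate hermitian space. At the infinite place given by a character $\theta$ of order $d$, it has dimension $n(\theta)+\ell$ and signature $\sigma(\theta)+\sigma(P)$. By (4.1), it contains a frame at every infinite place. Also $\dim V_d>\ell$, since $n_-\ge1$.

By Hasse–Minkowski, a hermitian space of dimension at least two represents $\pm1$ whenever it does so at all infinite places. Splitting off one vector at a time gives a frame in $V_d$. In $V_1\oplus V_2$ take the components of the $y_j$. Together these form a frame $w$ in $\Pi\otimes\mathbb Q$.

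**Step 5: $p$-adic frames.** For each prime $p$ we find a frame in $\Pi_p=\Pi\otimes\mathbb Z_p$ congruent to $(y_j)$ modulo $\delta\Pi_p$. Write $\mathbb Z_p[A]=R'\times R''$, where $\delta$ is topologically nilpotent in $R'$ and invertible in $R''$.

Over $R''$ the congruence is vacuous. This ring is a product of quadratic étale algebras over complete local rings with finite residue fields. Over such an algebra, a hermitian form with nonzero reduction has a vector of unit norm, and every unit of the base ring is a norm. By Step 3 the reductions of $\lambda$ have rank at least $\ell$. So we can split off a frame.

Over $R'$ apply Gram–Schmidt to the $y_j$. All off-diagonal corrections have coefficients in $\delta R'$. To normalize the vectors we need the following claim.

*If $x\in R'\Pi_p$ and $\lambda(x,x)\equiv\epsilon\pmod\delta$, with $\epsilon=\pm1$, then $\epsilon\lambda(x,x)=u\bar u$ for some $u\in1+\delta R'$.*

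For odd $p$, take the square root given by the binomial series.

Let $p=2$ and $\eta=\gamma+\gamma^{-1}$. By Wall's self-intersection formula, $\lambda(x,x)$ is a 2-adic integer plus an element of the form $\mu+\bar\mu$. Hence $\epsilon\lambda(x,x)=\phi(\eta)$ for a polynomial $\phi$ over $\mathbb Z_2$. Evaluating at $\gamma=\pm1$ gives $\phi(\pm2)=1$. Since $\delta^2=\eta^2-4$,
$$\epsilon\lambda(x,x)=1+\delta^2a,\qquad a\in S:=\mathbb Z_2[\eta]\subset R' .$$
For $b\in S$ and $u=1+\delta(a+b\gamma)$ we compute
$$u\bar u=1+\delta^2(b-a^2-\eta ab-b^2).$$
The ring $S$ is complete and local, with residue field $\mathbb F_2$, and $\eta$ lies in its maximal ideal. Modulo that ideal, the equation $b-a^2-\eta ab-b^2=a$ has the simple root $b=0$. Hensel's lemma solves it, proving the claim.

**Step 6: patching.** Let $G=\prod_{d>2}SU(V_d)$, viewed as an algebraic group over $\mathbb Q$ acting trivially on $V_1\oplus V_2$. Each factor is simply connected, and is noncompact at infinity because $J$ is indefinite. By strong approximation [PR, Theorem 7.12], $G(\mathbb Q)$ is dense in the finite adelic group $G(\mathbb A_f)$.

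For almost all $p$, the frame $w$ lies in $\Pi_p$. For each remaining $p$, Witt's theorem gives unitary transformations of the $V_d\otimes\mathbb Q_p$, for $d>2$, that carry $w$ to the frame of Step 5. Since $\dim V_d>\ell$, we may alter them on the orthogonal complement of the frame to have determinant one.

Hence the open set of $s\in G(\mathbb A_f)$ for which $sw$ is integral at every prime is nonempty. It contains some $s\in G(\mathbb Q)$. Then $sw$ is a frame in $\Pi$ with the required image under $h$. ∎

## 5. Three arithmetic lemmas

**Lemma 5.1.** *Let $M$ be a lattice whose determinant is $\pm$ a power of 2. Let $x_1,\dots,x_s\in M\otimes\mathbb Z_2$ be pairwise orthogonal, with $s<\operatorname{rank}M$ and $x_i^2\ne0$ for $i<s$. Then there are pairwise orthogonal $v_i\in M$, arbitrarily 2-adically close to the $x_i$, that are independent modulo every odd prime.*

*Proof.* We arrange inductively that no odd prime divides a vector $v_i$, and that no odd prime divides two of the numbers $v_i^2$. This implies the independence.

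Let $V=\langle v_1,\dots,v_{s-1}\rangle$. It is nondegenerate, and $V^\perp$ has rank at least two. If the earlier approximations are close enough, the projection of $x_s$ to $V^\perp\otimes\mathbb Q_2$ is close to $x_s$, and so is 2-adically integral.

For an odd prime $p$ dividing $\det V$, the radical of $V^\perp\otimes\mathbb F_p$ equals that of $V\otimes\mathbb F_p$, which is a line. So $V^\perp$ contains a vector of square prime to $p$.

By the Chinese remainder theorem, there is a congruence class in $V^\perp$ whose members are close to $x_s$ and have square prime to all these $p$. Fix a basis of $V^\perp$. Within this class choose the second coordinate nonzero. Then choose the first coordinate prime to all the other odd primes dividing the second. This gives $v_s$. ∎

**Lemma 5.2.** *Suppose $L_+$ is indefinite of rank at least 3. Then it contains a primitive isotropic vector $z$. Either $z\cdot L_+=\mathbb Z$, or $z$ lies in an orthogonal summand $U(2)$ or $\langle2\rangle\oplus\langle-2\rangle$. If $L_+$ is even, it has an orthogonal summand $U$ or $U(2)$.*

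*Proof.* The form is isotropic over $\mathbb R$, and over $\mathbb Q_p$ for odd $p$. It is also isotropic over $\mathbb Q_2$. This is automatic in rank at least 5. In rank 3, and in rank 4 with square determinant, it follows from Hilbert reciprocity. In the remaining rank 4 case, the determinant is $-1$ or $\pm2$ modulo squares, hence a nonsquare in $\mathbb Q_2$, which forces isotropy. So $z$ exists by Hasse–Minkowski.

Since $2L_+^*\subset L_+$, either $z\cdot L_+=\mathbb Z$ or $z\in2L_+^*$. In the second case choose $z'\in2L_+^*$ with $z\cdot z'=2$. Then $\langle z,z'\rangle$ is the required summand.

Now let $L_+$ be even. If $z\cdot L_+=\mathbb Z$, then $U$ splits off. If $t=0$, then $L_+(\frac12)$ is indefinite and unimodular of rank at least 3, so $U(2)$ splits off $L_+$.

There remains $L_+=\langle2\rangle\oplus\langle-2\rangle\oplus M$ with $t>0$. Choose $x,y\in M$ with $x\cdot y$ odd. One of $x,y,x+y$ has square $2$ modulo $4$. The first summand represents all such numbers, so there is an isotropic vector outside $2L_+^*$. Hence $U$ splits off. ∎

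Suppose next that $L_\pm$ are even. A Jordan decomposition has the form
$$L_+\otimes\mathbb Z_2=N_1\oplus\dots\oplus N_{t/2}\oplus R,$$
where each $N_i$ is $U$ or $A_2$ over $\mathbb Z_2$, and $R(\frac12)$ is unimodular.

In $N_i$ choose orthogonal vectors $x_i,y_i$ with $x_i^2=2$ and $x_i+y_i\in2N_i$. For $U$, take $(1,1)$ and $(1,-1)$. For $A_2$ with simple roots $\alpha,\beta$, take $\alpha$ and $\alpha+2\beta$. The $x_i$ span a Lagrangian of $T$.

**Lemma 5.3.** *Suppose that $L$ is odd or that $\sigma(L)\equiv0\pmod{16}$. Then for some $\rho\in R$, the vector $u=\sum(x_i+y_i)+\rho$ is congruent modulo 2 to a Wu vector and satisfies $u^2\equiv e\pmod{16}$.*

*Proof.* A Wu vector pairs evenly with $L_+$, so its components in the $N_i$ are divisible by 2. We can therefore choose $\rho$ to meet the first condition. Then $u^2\equiv e\pmod8$.

Put $q(x)=\frac12(x^2+u\cdot x)\bmod2$. Then
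$$(u+2x)^2\equiv u^2+8q(x)\pmod{16},\qquad q((1+g)y)\equiv y^2\pmod2 .$$

If $L$ is odd, some $x\in2L_+^*$ has $q(x)=1$. Its components in the $N_i$ lie in $2N_i$ and do not contribute to $q$. Adding twice its $R$-component to $\rho$, if necessary, corrects $u^2$.

If $L$ is even, then $q$ vanishes on $2L_+^*$ and on the $x_i$. Let $Q_0\subset L_+$ be the preimage of the Lagrangian spanned by the $x_i$. Then $q$ is additive on $Q_0$, so it vanishes there. This says that $u$ is characteristic for the unimodular form $\circ$ on $Q_0\otimes\mathbb Z_2$. So $\frac12u^2\equiv\sigma_+\pmod8$, and $u^2\equiv2\sigma_+=e+\sigma(L)\equiv e\pmod{16}$. ∎

## 6. Sufficiency in Theorem A

It suffices to realize $(L,g)$ on some closed simply connected manifold. That manifold has $\mathrm{ks}=0$ by [KV]. By (1) and Freedman's classification, the identification of its lattice with $L$ is then induced by a homeomorphism to $X$.

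In §§6.1–6.3 we assume that $L_-$ is even.

### 6.1. The case $t=0$

Take $v$ from (2) and $Q=L_+$. If $v\neq0$, apply Theorem 4.1 with $k=1$. Each $\sigma(\theta)$ lies between $\sigma_+$ and $\sigma_-$, and $n_+\le n_-$. So (4.1) holds.

Suppose $v=0$, so that $\sigma_+=\sigma_-$. Let $Y$ have lattice $(Q,\circ)$.

If $c>0$, then $|\sigma_-|\le r<n_-$, so $L_-$ is indefinite. Take the double cover of $Y$ branched along an unknotted surface of genus $c/2$. By (F1)–(F3) and Lemma 2.1, its lattice is $(L,g)$.

If $c=0$, start with the linear involution of $S^4$ with two fixed points. Sum it with two copies of $Y\#\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ along a free orbit. By Lemma 2.1 the lattice is $L\oplus\Lambda\otimes(\langle1\rangle\oplus\langle-1\rangle)$. Here $\pi_1W=\mathbb Z/2$ and $h$ is an isomorphism, so Lemma 4.2 removes the last summand.

### 6.2. The case where $L_+$ is odd

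**Proposition 6.1.** *Let $v$ be a Wu vector with $v^2=e$. If $v$ is primitive, or if $n_+\le n_-+2$, then $(L,g)$ is realized. A primitive such $v$ exists if $L_+$ is indefinite of rank at least 3.*

*Proof.* Adjoin orthogonal classes $\varepsilon_1,\dots,\varepsilon_t$ of square $-1$, fixed by $g$. The non-alternating space $T$ is isometric to the standard $\mathbb F_2^t$ that they span. The graph of an isometry is a Lagrangian of $T\oplus\mathbb F_2^t$. It defines a system $(Q;\varepsilon_1,\dots,\varepsilon_t,v)$ for $L\oplus\langle-1\rangle^t$, with $k=t+1$.

Let $d$ be the divisibility of $v$. It is odd because $L_+$ is odd. For $\theta\in\Theta$ we have $2\theta_i=0$ for $i\le t$, and $\theta_k=j/2d$. So $d\theta$ is either $0$ or $(\frac12,\dots,\frac12)$. If $d=1$, this gives $|\Theta|=2$, and (4.1) is vacuous.

In general, the $\theta_i$ with $i\le t$ are all $0$ if $j$ is even, and all $\frac12$ if $j$ is odd. In either case, for $\theta\neq0$,
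$$\sigma(\theta)=\sigma_+-4\theta_k(1-\theta_k)e=\sigma_-+(d-j)^2(v/d)^2 .$$
This is a convex combination of $\sigma_+$ and $\sigma_-$ with positive weight on $\sigma_-$.

For even $j$, we have $n(\theta)=n_-+t\ge\max(n_+,n_-)$, so (4.1) holds. For odd $j$, the hypothesis $n_+\le n_-+2$ gives $|\sigma(\theta)|<n_-+2$. Since $\sigma(\theta)\equiv\sigma_-\equiv n_-\pmod2$, again (4.1) holds.

Theorem 4.1 now gives an involution with fixed $(-1)$-spheres representing the $\varepsilon_i$. Blow them down to isolated fixed points. This realizes $(L,g)$.

For the last assertion, take $z$ from Lemma 5.2 and any Wu vector $v$. Then $z\cdot v$ is even, and $v^2\equiv e\pmod8$.

If $z\cdot L_+=\mathbb Z$, change $v$ within its coset so that $z\cdot v=2$. Otherwise arrange $z\cdot v\in\{2,4\}$. In this second case the complement of the summand containing $z$ has a vector $x$ of odd square. One of $v\pm2x$ has square $v^2+8$ modulo 16, so we may also assume $v^2\equiv e\pmod{16}$.

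In both cases some $v+2az$ has square exactly $e$. It is not divisible by 2, and its product with $z$ is a power of 2. Hence it is primitive. ∎

Since $n_+\le 2$ implies $n_+\le n_-+2$, this covers every nonexceptional $g$ with $L_+$ odd and $L_-$ even.

### 6.3. The case where $L_+$ is even and indefinite

By §6.1 and Lemma 5.2, we may assume that $L_+=U(2)\oplus M$ or $L_+=U\oplus M$. Choose the Jordan decomposition compatibly with this splitting. Lemma 5.3 applies, because $\mathrm{ks}(X)\equiv\sigma(L)/8\pmod2$ for even $L$. Put $k=t/2+1$.

We construct a system without using (2) or (3). With Proposition 6.1, this proves the last sentence of Theorem A. In each case $v_1,\dots,v_{k-1}$ will span a Lagrangian of the symplectic space $T$, so any complementary Lagrangian defines a suitable $Q$.

Call a system *good* if $v_1,\dots,v_k$ are independent modulo every odd prime and $\Theta$ has no element of order 8. For a good system, all nonzero elements of $\Theta$ have order 2 or 4. So (4.1) follows from (2.1) and condition (3).

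**(i) $L_+=U(2)\oplus M$.** Write $\rho=(\alpha_0,\beta_0)+\rho_M$ and $y=\sum y_i+\rho_M$. Apply Lemma 5.1 to approximate the $x_i$ by $v_1,\dots,v_{k-1}\in M$. By projecting, approximate $y$ by some $m\in M$ orthogonal to them. Then
$$\Delta:=e-\sum_{i<k}v_i^2-m^2\equiv4\alpha_0\beta_0\pmod{16}.$$

If $\alpha_0$ and $\beta_0$ are both even, put $(\alpha,\beta)=(\Delta/8,2)$. Otherwise we may assume $\beta_0$ is odd, and put $(\alpha,\beta)=(\Delta/4,1)$. In both cases $(\alpha,\beta)$ has square $\Delta$ and is congruent to $(\alpha_0,\beta_0)$ modulo 2.

So $v_k=(\alpha,\beta)+m$ completes a system. It is good because $\beta\in\{1,2\}$ and the other $v_i$ lie in $M$.

**(ii) $L_+=U\oplus M$.** Put $s=k-2$, so that $M$ has rank $2s+r$. Take $N_{k-1}=U\otimes\mathbb Z_2$ and $y=\sum_{i\le s}y_i+\rho$. We choose pairwise orthogonal $v_1,\dots,v_s,m\in M$ as follows.

* If $s=0$ and $\rho\in4R$, take $m=0$.
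* If $s=0$, $r=1$ and $\rho\notin4R$, take $m$ to be a generator of $M$ or twice a generator, with the same 2-adic valuation as $\rho$.
* If $s=1$ and $r=0$, then $M\cong U$. We may choose $x_1,y_1$ in $M$ itself, and take $v_1=x_1$ and $m=y_1$.
* In all other cases $s+r\ge2$. Apply Lemma 5.1 to $x_1,\dots,x_s,y$.

In each case these vectors agree with $x_1,\dots,x_s,y$ modulo 2, we have $v_i^2\equiv2\pmod4$, and
$$\sum_{i\le s}v_i^2+m^2=e+16a\quad\text{for some }a\in\mathbb Z .$$
Complete the system by
$$\begin{aligned}v_{k-1}&=(1,a),& v_k&=(3,-3a)+m&&\text{if }a\ne0,\\ v_{k-1}&=(1,1),& v_k&=(1,-1)+m&&\text{if }a=0.\end{aligned}$$

Suppose that $m\neq0$ or $a=0$. Then the $v_i$ are independent modulo odd primes. An element of order 8 in $\Theta$ would force $4\mid v_i^2$ for all $i$. This requires $s=0$ and $a\neq0$, and then it forces $m\in4M$, contrary to our choice. So the system is good.

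There remains the case $s=0$, $m=0$, $a\ne0$. Here $v_1=(1,a)$, $v_2=(3,-3a)$ and $\sigma_-=\sigma_++16a$. Take
$$Q=\{(\alpha,\beta):\alpha\text{ even}\}\oplus M.$$
Then every $\theta\in\Theta$ satisfies $\theta_1+3\theta_2\in\mathbb Z$. Replacing a nonzero $\theta$ by $-\theta$ if needed, assume $0<\theta_2\le\frac12$.

For $\theta_2\neq\frac13$, substitution gives
$$\sigma(\theta)=\sigma_++16a\min(3\theta_2,1).$$
This lies between $\sigma_+$ and $\sigma_-$, and $|\sigma_+|=|\sigma(M)|\le r\le n_-$. For $\theta_2=\frac13$, we get $\sigma(\theta)=\sigma_--\operatorname{sgn}a$ and $n(\theta)=n_-+1$. So (4.1) holds.

Theorem 4.1 thus realizes $(L,g)$ in all these cases.

### 6.4. The case where $L_-$ is odd

Choose $x\in L_-$ of odd square, and let $z,z'$ be the standard basis of $U$. In $L\oplus\Lambda\otimes U$, the anti-invariant vector $\xi=x+(1-g)(z+az')$ has square $x^2+4a$. Choose $a$ so that $\xi^2=\pm1$.

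Then $\xi$ splits off, and its complement has one fewer sign summand. The complement contains $f=z'-(\xi^2)\xi$, for which $f\cdot gf$ is odd.

Repeat until the anti-invariant lattice is even, and then add $\Lambda\otimes(\langle1\rangle\oplus\langle-1\rangle)$. We obtain
$$L\oplus(\Lambda\otimes P)=L'\oplus\langle\xi_1\rangle\oplus\dots\oplus\langle\xi_j\rangle,\qquad P=U^j\oplus\langle1\rangle\oplus\langle-1\rangle,\quad j\ge1 .$$
Here $L'$ is odd, $L'_-$ is even, and $L'_+=L_+\oplus P(2)$. The function $x\cdot gx$ takes an odd value on $L'$. The lattice $P$ is diagonalizable.

If $L_+$ is even, apply §6.3(i) to $L'$, using a summand $U(2)$ of $P(2)$. Take the $N_i$ inside $L_+\otimes\mathbb Z_2$ and apply Lemma 5.1 in $L_+$, so that $v_1,\dots,v_{k-1}\in L_+$. If $L_+$ is odd, use the system of Proposition 6.1 for $L'\oplus\langle-1\rangle^t$ with primitive $v$, and do not yet blow down.

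In either case $|\Theta|=2$. So Theorem 4.1 gives an involution with $\widehat W$ simply connected. Take its equivariant connected sum, at points of $F_k$, with $j$ copies of complex conjugation on $\pm\mathbb{CP}^2$, one for each $\xi_i$. The exterior remains simply connected, because $\mathbb{CP}^2\smallsetminus\mathbb{RP}^2$ is.

The lattice is now $L\oplus(\Lambda\otimes P)$, with an extra $\langle-1\rangle^t$ if $L_+$ is odd. The surface $F_k$ has become nonorientable. The image of $h$ consists of the classes orthogonal to $F_1,\dots,F_{k-1}$ and orthogonal modulo 2 to $F_k$.

The summand $\Lambda\otimes P$ satisfies the first condition by construction. It satisfies the second by (F2), since $x\cdot gx$ is even on it. So Lemma 4.2 removes it. Finally, blow down the spheres $\varepsilon_i$ if they are present.

This completes the proof of Theorem A. ∎

## 7. Exceptional classes and applications

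Let $g$ be exceptional. Orient $X$ so that $L_+$ is positive definite, and put $b=b_-(X)$. Then $e=n_+-n_-+2b$.

**Theorem 7.1.** *Suppose $\mathrm{ks}(X)=0$.*

(a) *If $L_+$ is odd, then $g$ is realizable provided there is a primitive Wu vector of square $e$. For $b\le1$ this condition is also necessary.*

(b) *If $L_+$ is even, then $g$ is realizable provided there is a system that satisfies (4.1) and whose vectors are independent modulo every odd prime. For $b\le4$ this condition is also necessary.*

These are finite tests, since $L_+$ has finitely many vectors of square at most $e$.

*Proof.* Sufficiency follows from Proposition 6.1 and Theorem 4.1.

Conversely, let $\tau$ realize $g$. Since $t>0$, the fixed set is nonempty and disconnected by (F1). It contains a surface: otherwise $c=0$ and $0=e=t+2b$. By Proposition 3.1, the classes $v_i$ are nonzero and $\sum v_i^2=e>0$.

For an odd prime $p$, let $\nu$ be the dimension of the space of relations among the $v_i$ modulo $p$. Then $\nu=\dim H_1(\widehat W;\mathbb F_p)$. The span of the $v_i$ has index divisible by $p^\nu$ in its saturation. Hence $p^{2\nu}$ divides $\prod v_i^2$.

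(b) By Proposition 3.1(c), the $v_i$ belong to a system, and
$$\sum(v_i^2-2)=e-t-2=2b-2-c\le6.$$
If $p^2$ divided $\prod v_i^2$, then one of these positive even numbers would be at least 18, or two would be at least 6. Both are impossible. So $\nu=0$ for all odd $p$. Hence $\Theta$ is a 2-group, and Proposition 3.1(c) gives (4.1).

(a) The Wu vector $v=\sum v_i$ is not divisible by 2. Suppose an odd prime $p$ divides it. Blow up the isolated fixed points, obtaining fixed spheres with classes $\varepsilon_j$.

The image of the transfer contains the Wu vector $v+\sum\varepsilon_j$ and twice the fixed lattice. So it contains $v/p+\sum\varepsilon_j$. Thus $W$ has a character $\theta$ with coordinate $\frac1{2p}$ at each $F_i$ and $\frac12$ at each new sphere.

The restriction of $\theta$ to $\widehat W$ has order $p$. By transfer and (F5), $\dim H_1(W;\mathbb C_\theta)\le\nu-1$. The boundary is acyclic, so $\dim H_2(W;\mathbb C_\theta)\le n_-+2\nu-2$. By (F4),
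$$n_+-\tfrac59e\ \le\ n_+-\frac{2p-1}{p^2}\,e\ \le\ n_-+2\nu-2 .$$
A positive multiple of $p^j$ is at least $3j$, so $e\ge6\nu$. Substituting $n_+-n_-=e-2b$ gives $e/9\le2b-2\le0$, a contradiction. Hence $v$ is primitive. ∎

*Proof of Theorem B.* An exceptional class has $n_+\ge4$. For odd $L_+$ this follows from $n_-\ge1$. For even $L_+$ we have $t\ge2$, and no even definite lattice of rank 2 or 3 has determinant at most 2 in absolute value. Under either hypothesis, therefore, $b=\min(b_+,b_-)$. If $X$ is spin, then $L_+$ is even. So Theorem 7.1 applies. ∎

*Proof of Corollary C.* (a) Here $L_-$ is odd, so (2) and (3) are vacuous.

(b) By Donaldson [D], $b_\pm\ge3$. So $L_+$ is indefinite of rank at least 3. If the sphere has class $a$, then $x\cdot gx\equiv x\cdot a\pmod2$. Since $a$ is primitive, (3) is vacuous.

(c) The class is not exceptional, since $b_+=3$. We have $e=2\sigma_++16$.

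Condition (2) needs checking only when $L_+$ is $U$, $U(2)$, $\langle2\rangle\oplus\langle-2\rangle$, or $\langle2\rangle^j$ with $j\le3$. For $U$, take $v=(2,4)$. In the other cases the Wu vectors are the characteristic vectors of $L_+(\frac12)$, because $L$ is even. Take $(2,2)$, $(3,1)$ and $(3,1,\dots,1)$ respectively.

Since $x\cdot gx=x^2-2x_-^2$, condition (3) applies exactly when all vectors of $L_-^*$ have integral square. Then $0$ is a Wu vector, so $8\mid e$ and $4\mid\sigma_-$. The inequality becomes $8-\sigma_-\le2n_-$. It fails exactly for $(n_-,\sigma_-)=(2,0)$ and $(4,-4)$. The even 2-elementary lattices with these properties are $U$, $U(2)$ and $D_4(-1)$.

(d) In the first assertion, the Wu vectors are the odd multiples of a generator of $L_+$, and $e=n+1$. Condition (3) is vacuous, so Theorem A gives the claim.

For the second, write $L=L_+\oplus L_-$ with $L_+=\langle-1\rangle^{n-9}$ and $L_-=U\oplus E_8(-1)$. Every Wu vector has square at most $9-n$, whereas $e=17-n$. So (2) fails. ∎

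## References

[AB] M. Arabadji, R. İ. Baykur, *Nielsen realization in dimension four and projective twists*, Adv. Math. (2025).

[B] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[BK] D. Baraglia, H. Konno, *A note on the Nielsen realization problem for K3 surfaces*, arXiv:1908.03970.

[CG] A. Conway, D. Galvin, *Non-smoothable surfaces in the 4-sphere*, arXiv:2603.22202.

[D] S. Donaldson, *Connections, cohomology and the intersection forms of 4-manifolds*, J. Differential Geom. 24 (1986).

[E1] A. Edmonds, *Aspects of group actions on four-manifolds*, Topology Appl. 31 (1989).

[E2] A. Edmonds, *A survey of group actions on 4-manifolds*, arXiv:0907.0454.

[EE] A. Edmonds, J. Ewing, *Realizing forms and fixed point data in dimension four*, Amer. J. Math. 114 (1992).

[FL] B. Farb, E. Looijenga, *The Nielsen realization problem for K3 surfaces*, arXiv:2104.08187.

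[FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.

[G] P. Gilmer, *Configurations of surfaces in 4-manifolds*, Trans. Amer. Math. Soc. 264 (1981).

[HK] I. Hambleton, M. Kreck, *Cancellation of hyperbolic forms and topological four-manifolds*, J. Reine Angew. Math. 443 (1993).

[K] H. Konno, *Dehn twists and the Nielsen realization problem for spin 4-manifolds*, Algebr. Geom. Topol. 24 (2024).

[KMT] H. Konno, J. Miyazawa, M. Taniguchi, *Involutions, links, and Floer cohomologies*, arXiv:2304.01115.

[KPRT] D. Kasprowski, M. Powell, A. Ray, P. Teichner, *Embedding surfaces in 4-manifolds*, Geom. Topol. 28 (2024); arXiv:2201.03961.

[KV] S. Kwasik, P. Vogel, *Asymmetric four-dimensional manifolds*, Duke Math. J. 53 (1986).

[L] S. E. B. Lee, *Isotopy classes of involutions of del Pezzo surfaces*, arXiv:2202.10616.

[LW] R. Lee, D. Wilczyński, *Representing homology classes by locally flat surfaces of minimum genus*, Amer. J. Math. 119 (1997).

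[N] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[Q] F. Quinn, *Isotopy of 4-manifolds*, J. Differential Geom. 24 (1986).

[Ro] V. Rokhlin, *Two-dimensional submanifolds of four-dimensional manifolds*, Funct. Anal. Appl. 5 (1971).

[Ru] D. Ruberman, *Involutions on spin 4-manifolds*, Proc. Amer. Math. Soc. 123 (1995).

[W] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., American Mathematical Society, 1999.
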